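\documentclass{iopart}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\vs}{\vspace{5mm}}
\newcommand{\result}[1]{\vs\noindent{\bf Result #1.}\ }

\begin{document}

\title{Quark coalescence with an open mid-rapidity window}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the ALCOR model to coalescence over a finite rapidity range, conserving every quark flavor at every rapidity. We prove that the model has a unique solution and bound the error of treating mid-rapidity as a closed system. Hadronization is found to transport baryon number farther than isospin. We derive exact high-energy formulas for the stopping, the antiparticle ratios and the baryon to charge ratio.
\end{abstract}

\section{Introduction}

Hadron numbers at mid-rapidity are now known from AGS to LHC energies, and they are the main source of information on nuclear stopping. To turn them into statements about quarks one needs a model of hadronization. Bir\'o, L\'evai and Zim\'anyi \cite{BLZ} used the coalescence model ALCOR \cite{ALCOR} for this purpose. They fitted the stopping to $K^+/K^-$, described the antibaryon to baryon ratios at RHIC, and extrapolated to complete transparency below LHC energy. Their basic assumption was that the mid-rapidity window is closed, so that it hadronizes from its own quarks alone.

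\vs
The later analytic treatments known to us that conserve quark number keep this assumption. Lin's rate equations \cite{Lin} are solved for constituents without relative momentum. Song and Shao \cite{SongShao} apply global yield formulas to each rapidity slice. Monte Carlo models \cite{SDQCM,HeLin} do combine quarks of different rapidities, and Ross and Lin \cite{RossLin} noticed in simulations that this step shifts the ratio of baryon number to charge.

\vs
The size of this shift matters for the debate on what carries the baryon number. For isobars of mass number $A$ and charge difference $\Delta Z$, STAR compared the net baryon number $N_B$ with the net charge difference $\Delta Q$ at mid-rapidity. In central collisions it found \cite{STAR}
\be
R=\frac{N_B}{\Delta Q}\,\frac{\Delta Z}{A}=1.84\pm0.02\pm0.09\pm0.16 .
\label{RSTAR}
\ee
The excess over unity is attributed to baryon junctions \cite{Kharzeev,FKRV,Pandav}. A closed window cannot tell how much of it is due to hadronization, because there $N_B$ and $\Delta Q$ keep their quark values by construction.

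\vs
In this paper we open the window. We first show that ALCOR remains well defined and that the closed window is its zero-range limit. Then we solve for the transport of net quark number, including control of the nonlinear terms. Finally we obtain the energy dependence of the stopping, the corrected particle ratios, and a sum rule connecting $R$ with net strangeness.

\section{Out of the window}

Let $n_i(y)$ and $\bar n_i(y)$, $i=u,d,s$, be the rapidity densities of quarks and antiquarks before hadronization. ALCOR accounts for the competition between channels by replacing $n_i$ with $z_i=b_in_i$ and $\bar n_i$ with $\bar z_i=\bar b_i\bar n_i$. We let these factors depend on rapidity. The densities of mesonic and baryonic clusters are
\ba
{\cal M}_{ij}(y,y')=C_{ij}\,W(y-y')\,z_i(y)\,\bar z_j(y'),\nonumber\\
{\cal B}_{ijk}(y,y',y'')=C_{ijk}\,W_3(y,y',y'')\,z_i(y)\,z_j(y')\,z_k(y''),
\label{CLUSTERS}
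\ea
and $\bar{\cal B}$ is obtained from ${\cal B}$ by $z\to\bar z$. Every constituent has to be used exactly once:
\ba
n_i(y)=\sum_j\int{\cal M}_{ij}(y,y')\,dy'+3\sum_{jk}\int{\cal B}_{ijk}(y,y',y'')\,dy'dy'',\nonumber\\
\bar n_i(y)=\sum_j\int{\cal M}_{ji}(y',y)\,dy'+3\sum_{jk}\int\bar{\cal B}_{ijk}(y,y',y'')\,dy'dy''.
\label{CONS}
\ea
A hadron is placed at the mean rapidity of its constituents.

\vs
The coefficients $C$ are positive and symmetric in their indices. The kernel $W_3\geq0$ is bounded and invariant under permutations, common shifts and reflection. It vanishes when two constituents are farther apart than $r$, and it exceeds some $w_0>0$ when all three lie within a distance $\ell\leq r$. The pair kernel $W(y-y')=\int W_3\,dy''$ is normalized to one. An index $a$ runs over all six quark and antiquark species. We work on the whole line, with $0<n_-\leq n_a(y)\leq n_+$. For constant densities the equations reduce to those of ALCOR.

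\vs
The model is {\em sudden} and deals with {\em average} numbers, as ALCOR does. It is not {\em collinear}, since partners may have different rapidities. It does not describe the {\em initial} stopping or the pair production, which are its input. All yields refer to {\em primary} hadrons, before decays and rescattering.

\result{1}
{\em Equations (\ref{CONS}) have exactly one positive solution. There are constants $L,\gamma>0$, depending only on the coefficients, the kernel and $n_\pm$, such that the solutions for any two inputs $n$ and $n'$ obey}
\be
|\ln z_a(y)-\ln z'_a(y)|\leq L\,\sup_{b,x}\,e^{-\gamma|x-y|}\,|n_b(x)-n'_b(x)| .
\label{LOCAL}
\ee

The equations resemble the multi-marginal Schr\"odinger system, which Carlier and Laborde \cite{CL} solved on probability spaces by inverting its derivative. We follow that strategy and add the exponential weights of Combes and Thomas \cite{CT}. Below, $c$ denotes a positive constant that may change from line to line.

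\vs
First we bound an arbitrary solution. For an interval $I$ of length $\ell$, the clusters made of three constituents of species $a$ give $3C_{aaa}w_0(\int_Iz_a)^3\leq n_+\ell$. By (\ref{CONS}), $n_a/z_a$ is a sum of integrals of the $z$'s against bounded kernels of range $r$. It is therefore bounded above, and $z_a$ is bounded below. The same integrals are then bounded below, so $z_a$ is bounded above. Thus $v=\ln z$ is uniformly bounded.

\vs
Next let $H$ be the derivative of the right hand side of (\ref{CONS}) with respect to $v$, at any bounded $v$. It is multiplication by a function that is bounded above and away from zero, plus an integral operator with a bounded kernel of range $r$. Write $d\pi$ for the sum of the cluster measures ${\cal M}$, ${\cal B}$ and $\bar{\cal B}$, and $w_l$ for the value of a function $w_a(y)$ on the $l$-th constituent of a cluster. Then
\be
\langle w',Hw\rangle=\int\Big(\sum_lw'_l\Big)\Big(\sum_lw_l\Big)\,d\pi .
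\ee
Keeping only the clusters $aaa$ and passing to Fourier transforms, we get
\be
\langle w,Hw\rangle\geq c\sum_a\int\big(3+6\hat W(k)\big)\,|\hat w_a(k)|^2\,dk\geq c_0\|w\|_2^2
\label{COERCIVE}
\ee
with $c_0>0$. Indeed, $3+6\hat W(k)$ is the average of $|\sum_le^{iky_l}|^2$ with weight $W_3$. It is continuous, strictly positive, and tends to $3$ at large $|k|$.

\vs
Fix $y$ and put $\theta(x)=e^{-2\gamma|x-y|}$. In each cluster
\be
\Big(\sum_l\theta_l^2w_l\Big)\Big(\sum_lw_l\Big)=\Big(\sum_l\theta_lw_l\Big)^2+\sum_{l<l'}(\theta_l-\theta_{l'})^2w_lw_{l'} ,
\ee
and $(\theta_l-\theta_{l'})^2\leq4\sinh^2(\gamma r)\,\theta_l\theta_{l'}$. For bounded $w$ it follows that $\langle\theta^2w,Hw\rangle\geq(c_0-c\sinh^2\gamma r)\|\theta w\|_2^2$. With $\gamma$ small this gives $\|\theta w\|_2\leq(2/c_0)\|\theta Hw\|_2$. The form of $H$ also gives $|w_a(y)|\leq c\,|(Hw)_a(y)|+c\,\|\theta w\|_2$. Hence
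\be
|w_a(y)|\leq L\,\sup_{b,x}\,e^{-\gamma|x-y|}\,|(Hw)_b(x)| .
\label{INVERSE}
\ee
For two solutions we have $n-n'=\overline H(v-v')$, where $\overline H$ is the average of $H$ along the segment from $v'$ to $v$. It has the same form, with $\pi$ averaged. So (\ref{INVERSE}) proves (\ref{LOCAL}), and with it uniqueness.

\vs
It remains to prove existence. By (\ref{COERCIVE}), $Hw=h$ has a square integrable solution when $h$ is bounded with compact support, and the form of $H$ shows that this solution is bounded. For general bounded $h$, the solutions for its truncations converge locally uniformly by (\ref{INVERSE}). So $H$ is invertible on bounded functions. Now join the constant densities produced by $v=0$ to the desired ones by a straight segment, enlarging $[n_-,n_+]$ if necessary. The part of the segment on which a solution exists is open by the inverse function theorem and closed by (\ref{LOCAL}). It is therefore the whole segment, and the proof is complete.

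\vs
The closed-window calculation corresponds to the constant input $n'_a=n_a(0)$, so (\ref{LOCAL}) bounds its error. Rescaling the kernel leaves $L$ and $\gamma r$ unchanged. For smooth profiles that are even in $y$, the error of the mid-rapidity yields is therefore $O(r^2)$.

\section{Quark stopping or baryon stopping}

In a closed window the net baryon density $N_B$ is one third of the net quark density $\delta=\sum_i\delta_i$, where $\delta_i=n_i-\bar n_i$. In an open window they are different quantities. We relate them by using as a reference a plateau of produced pairs, $n_i=\bar n_i=n_i^0$. By uniqueness its solution is constant and has $z_i=\bar z_i$. Its yields per unit rapidity are $M_{ij}=C_{ij}z_iz_j$ and $B_{ijk}=C_{ijk}z_iz_jz_k$. We define
\be
p_i=\frac{3}{n_i^0}\sum_{jk}B_{ijk},\qquad P_{ij}=\frac{1}{n_i^0}\Big(M_{ij}-6\sum_kB_{ijk}\Big).
\ee
Here $p_i$ is the probability that a quark $i$ ends in a baryon. The matrix $n_i^0P_{ij}$ is symmetric, and (\ref{CONS}) gives $\sum_jP_{ij}=1-3p_i$.

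\vs
The rest of the paper relies on the following assumptions:
\begin{itemize}
\item the coefficients and the plateau are symmetric under $u\leftrightarrow d$,
\item pairs of constituents have the same distribution $W$ in mesons and in baryons, as already written in (\ref{CLUSTERS}),
\item mesons dominate, in the sense that all $P_{ij}>0$.
\end{itemize}
For flavor independent coefficients the last condition says that the total meson and baryon yields obey $M>6B$. The value used to describe LHC data is $M/B\approx12$ \cite{SongShao}.

\vs
We begin with an exact rewriting of the model. Put $z_i=g_ie^{\phi_i}$ and $\bar z_i=g_ie^{-\phi_i}$. For a cluster let $\Phi$ be the sum of $\phi$ over its quarks minus the sum over its antiquarks. Let $\tilde M$ and $\tilde B$ be the expressions (\ref{CLUSTERS}) with $z$ and $\bar z$ replaced by $g$, multiplied by $\sinh\Phi/\Phi$. The densities of a cluster and of its conjugate then differ by $2\tilde M\Phi$ or $2\tilde B\Phi$. Subtracting the two lines of (\ref{CONS}) gives
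\be
\phi_i(y)=\frac{\delta_i(y)}{2\tilde n_i(y)}+\sum_j\int\tilde P_{ij}(y,y')\,\phi_j(y')\,dy' ,
\label{ODD}
\ee
where
\ba
\tilde n_i=\sum_j\int\tilde M_{ij}\,dy'+3\sum_{jk}\int\tilde B_{ijk}\,dy'dy'',\nonumber\\
\tilde n_i\tilde P_{ij}=\tilde M_{ij}-6\sum_k\int\tilde B_{ijk}\,dy'' .
\ea
Now apply (\ref{LOCAL}) with the plateau as the second input. The quantities $1/\tilde n_i$, $\tilde B_{ijk}$ and $\tilde P_{ij}$ differ from $1/n_i^0$, $B_{ijk}W_3$ and $P_{ij}W$ by relative errors of at most
\be
\eta(y)=L'\sup_{a,x}\,e^{-\gamma|x-y|}\,|n_a(x)-n_a^0| ,
\label{ETA}
\ee
with a constant $L'$. For $\tilde P$ this step uses the second and third assumptions.

\vs
Let $U$ be the distribution of a quark's rapidity relative to its baryon on the plateau, and let $W^{*k}$ be the $k$-fold convolution of $W$. The numbers $\omega_{jk}=\sum_i(P^k)_{ji}\,3p_i$, $k\geq0$, are positive. Their sum over $k$ telescopes to one.

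\result{2}
{\em Let all $\delta_j\geq0$, and let all densities be within a sufficiently small $\epsilon$ of the plateau. Then at every rapidity $F_{1-L'\epsilon}\leq N_B\leq F_{1+L'\epsilon}$, where}
\be
F_t=\frac13\sum_j\sum_{k\geq0}t^{k+2}\,\omega_{jk}\;U*W^{*k}*\delta_j .
\label{WALK}
\ee
{\em In particular $N_B(y)>0$ for all $y$, unless $\delta$ vanishes almost everywhere.}

\vs
For small $\epsilon$ the operator $\tilde P$ is nonnegative, with row sums uniformly below one. So the bounded solution of (\ref{ODD}) is $\phi=\sum_k\tilde P^k(\delta/2\tilde n)$, a sum of nonnegative terms. The net baryon density is the integral of $2\tilde B\Phi$ over clusters with mean rapidity $y$. With plateau weights it equals $2\sum_ip_in_i^0\,U*\phi_i$, and the symmetry $n_i^0(P^k)_{ij}=n_j^0(P^k)_{ji}$ turns this into $F_1$. The true $k$-th term contains $k+2$ factors of relative error at most $L'\epsilon$, which gives the two bounds. Positivity follows because $W^{*k}>0$ on $(-k\ell,k\ell)$.

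\vs
The bounds are relative, so they remain useful far from the stopped quarks. They say that the baryon number of a stopped quark $j$ makes a random walk of $k$ steps with probability $\omega_{jk}$. An excess quark takes an antiquark, the quark that would have used this antiquark takes another one, and the chain ends in a baryon or at the expense of an antibaryon. The picture recalls popcorn production in strings \cite{Popcorn} and the separation of baryon number from flavor by junctions \cite{Kharzeev,FKRV}. Here it follows from the quark counting (\ref{CONS}) alone.

\section{Predictions and energy dependence}

The input falls into two groups. Hadronization enters through the plateau yields and the kernel, and the collision enters through the profiles $\delta_i$. We put $m(\lambda)=\int W(x)\cosh\lambda x\,dx$. Let $\rho<1$ be the largest eigenvalue of the positive matrix $P$, and let $\chi$ be its positive eigenvector. The equation
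\be
\rho\,m(\kappa)=1
\label{KAPPA}
\ee
has one positive root $\kappa$. The central region is $|y|<Y$, where $Y$ grows like $\frac12\ln s$.

\vs
We start with the most transparent case, in which no quark at all is stopped in the central region.

\result{3}
{\em In the setting of Result 2, let $n_a=n_a^0$ for $|y|<Y$, and let $\delta_u$ exceed a fixed positive number for $Y\leq|y|\leq Y+r$. If $\epsilon$ is below a threshold independent of $Y$, then}
\be
c_1\,e^{-\kappa Y}\leq N_B(0)\leq c_2\,e^{-\kappa Y}
\label{FLOOR}
\ee
{\em for all $Y>r$, with constants $c_1,c_2>0$.}

\vs
To prove this we compare $\phi$ with
\be
\psi_\pm(y)=\cosh\kappa y\mp\frac12\,e^{-\gamma(Y+r)}\cosh(\kappa+\gamma)y .
\ee
For $|y|\leq Y+r$ both functions lie between $\frac12\cosh\kappa y$ and $\frac32\cosh\kappa y$. With $\xi=\rho\,m(\kappa+\gamma)-1>0$ we have
\be
\pm(\psi_\pm-\rho\,W*\psi_\pm)\geq\frac{\xi}{4}\,e^{-\gamma r}\,e^{-\gamma(Y-|y|)}\cosh\kappa y .
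\ee
By (\ref{ETA}), replacing $PW$ with $\tilde P$ changes its action on $\chi\psi_\pm$ by at most $\frac32L'\epsilon\,e^{-\gamma(Y-|y|)}\chi\cosh\kappa y$ for $|y|<Y$. For small $\epsilon$ we thus have $\tilde P(\chi\psi_+)\leq\chi\psi_+$ and $\tilde P(\chi\psi_-)\geq\chi\psi_-$ in this region, while $\tilde P\phi=\phi$ there.

On the strips $Y\leq|y|\leq Y+r$ all $\phi_i$ are bounded above. They are also bounded below by a positive constant: $\phi_u$ by the first term of (\ref{ODD}), and then the other flavors by the second term. A bounded function that is nonnegative on the strips and obeys $w\geq\tilde Pw$ between them cannot have a negative infimum, since the row sums of $\tilde P$ stay below one. So $\phi$ lies between positive multiples of $e^{-\kappa Y}\chi\psi_-$ and $e^{-\kappa Y}\chi\psi_+$. Integrating $2\tilde B\Phi$ gives (\ref{FLOOR}).

\vs
Under these conditions the baryon stopping falls as $s^{-\kappa/2}$. It does not reach zero at a finite energy, as the fit of \cite{BLZ} does. The example also shows that the exponential in (\ref{LOCAL}) cannot be replaced by a faster than exponential decay.

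\vs
The measured net proton yield falls exponentially with the beam rapidity, with slope $0.64\pm0.05$ \cite{STAR}. We therefore turn to the profiles
\be
\bar n_i=n_i^0,\qquad\delta_i(y)=a_i\,e^{-\alpha Y}\cosh\alpha y\qquad(|y|\leq Y),
\label{PROFILE}
\ee
with $0<\alpha<\kappa$. The fragmentation regions $|y|>Y$ are now arbitrary within the bounds $n_\pm$, and no small $\epsilon$ is needed. We abbreviate
\be
\fl m=m(\alpha),\qquad\beta_M=m(\alpha/2),\qquad\beta_B=\int U(x)\cosh\alpha x\,dx,\qquad G(x)=\frac{1-x}{1-mx} .
\ee
The sign $\simeq$ means equality up to $o(e^{-\alpha Y})$ as $Y\to\infty$.

\result{4}
{\em For a hadron $h$ with net flavor numbers $q_i$, and with $\beta_h=\beta_M$ for mesons and $\beta_B$ for baryons, the mid-rapidity ratio is}
\be
\fl\ln\frac{N_h}{N_{\bar h}}\simeq2\beta_h\sum_iq_i\,\phi_i(0),\qquad
\phi_i(0)\simeq\sum_j\big[(1-mP)^{-1}\big]_{ij}\,\frac{\delta_j(0)}{2n_j^0} .
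\label{RATIOS}
\ee
{\em Let the stopped quarks have the composition of the nucleus, $a_u:a_d:a_s=(A+Z):(2A-Z):0$, with a positive total independent of $Z$. Then}
\be
\fl\frac{3N_B(0)}{\delta(0)}\to E=\beta_B\sum_k\omega_{uk}\,m^k,\qquad
R\to\frac{E}{\beta_Q\,G(P_{uu}-P_{ud})} ,
\label{ENH}
\ee
{\em where $\beta_Q$ is the mean of $\beta_h$ with plateau weights $N_h(q_u-q_d)^2$. Both limits are strictly larger than one.}

\vs
Choose $\lambda$ between $\alpha$ and $\kappa$, and $1<t<2$ with $t\rho\,m(\lambda)<1$. By (\ref{ETA}), $\eta(y)$ falls exponentially with $Y-|y|$. Hence $\eta\leq t-1$ on an interval $J=\{|y|\leq Y-D\}$ with $D$ independent of $Y$. We iterate (\ref{ODD}) on $J$, treating the values of $\phi$ outside $J$ as a second source. These values are bounded, so they are at most $c\,\chi_ie^{-\lambda Y}\cosh\lambda y$ in size. Each iteration multiplies this majorant by at most $t\rho\,m(\lambda)$. Their total contribution at fixed $y$ is thus $O(e^{-\lambda Y})$ and can be dropped.

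The $k$-th iterate of the first source, multiplied by $e^{\alpha Y}$, is at most $c\,(t\rho m)^k\cosh\alpha y$ in size. Since $\eta\to0$ on bounded sets, it converges there uniformly to $m^k\cosh\alpha y\sum_j(P^k)_{ij}\,a_j/2n_j^0$. Summing over $k$ by dominated convergence gives $\phi$. Averaging $\cosh\alpha y$ over the positions of the constituents of a hadron at $y=0$ gives the factor $\beta_h$, which proves (\ref{RATIOS}). The formula for $E$ follows as in (\ref{WALK}), because $\omega_{uk}=\omega_{dk}$.

\vs
A change of $Z$ gives $\Delta\delta_u=-\Delta\delta_d=\delta\,\Delta Z/3A$. The vector $(1,-1,0)$ is an eigenvector of $P$ with eigenvalue $\rho_I=P_{uu}-P_{ud}$, so
\be
\Delta\phi_u\simeq-\Delta\phi_d\simeq\frac{\Delta\delta_u}{2n_u^0(1-m\rho_I)},\qquad\Delta\phi_s\simeq0 .
\ee
The charge of a hadron is $(q_u-q_d)/2$ plus a part that is even under $u\leftrightarrow d$. Summing over all hadrons and antihadrons we find
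\be
\Delta Q\simeq\frac12\,\Delta\phi_u\sum_h\beta_hN_h(q_u-q_d)^2 .
\ee
Expanding the square into single constituents and pairs gives $\sum_hN_h(q_u-q_d)^2=4n_u^0-4n_u^0\rho_I$. So $\Delta Q\simeq\beta_Q\,G(\rho_I)\,\Delta\delta_u$, which proves the formula for $R$.

\vs
For the inequalities put $\Omega_k=\sum_i(P^k)_{ui}$, so that $\omega_{uk}=\Omega_k-\Omega_{k+1}$. Keeping only the light flavors in the matrix product gives $\Omega_k\geq(P_{uu}+P_{ud})^k$. Therefore
\be
\sum_k\omega_{uk}\,m^k=1+(m-1)\sum_{k\geq1}m^{k-1}\Omega_k\geq G(P_{uu}+P_{ud}) .
\ee
As $m>1$, the function $G$ increases strictly for $x<1/m$, so the right hand side exceeds both $1$ and $G(\rho_I)$. Further, let $x_1,x_2$ be the rapidities of two quarks relative to their baryon. Convexity gives $2\cosh[\alpha(x_1-x_2)/2]\leq\cosh\alpha x_1+\cosh\alpha x_2$, and averaging yields $1\leq\beta_M\leq\beta_Q\leq\beta_B$. This completes the proof.

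\vs
One consequence of (\ref{RATIOS}) holds for all coefficients:
\be
\ln\frac{\bar\Lambda/\Lambda}{\bar p/p}\simeq\ln\frac{\bar\Xi^+/\Xi^-}{\bar\Lambda/\Lambda}\simeq\frac{\beta_B}{\beta_M}\,\ln\frac{K^+}{K^-} .
\label{BIALAS}
\ee
At zero range this is the quark counting rule of Bialas \cite{Bialas} and of Zim\'anyi {\em et al} \cite{ZBCL}.

\vs
The other formulas become explicit for {\em flavor blind} coalescence. By this we mean that the $C$'s do not depend on flavor, apart from one factor per constituent, which can be absorbed into $z_i$. Let $x_i=n_i^0/\sum_jn_j^0$, so that $x_s=f_s/(1+f_s)$ in terms of the strangeness ratio $f_s$ of \cite{BLZ}. All $p_i$ equal $p_0=3B/(M+3B)$, and $P_{ij}=\rho x_j$ with $\rho=1-3p_0$. Thus $\omega_{jk}=(1-\rho)\rho^k$ and $\rho_I=0$, and we obtain
\be
E=\frac{3p_0\,\beta_B}{1-(1-3p_0)\,m},\qquad R\to\frac{E}{(1-p_0)\beta_M+p_0\beta_B} .
\label{BLIND}
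\ee
Using $(1-mP)^{-1}=1+mP/(1-\rho m)$ we also find, for $A=2Z$,
\be
\frac{\ln(p/\bar p)}{\ln(K^+/K^-)}\to\nu=3\,\frac{\beta_B}{\beta_M}\left[1+\frac{(1-x_s)\,\rho m}{1-\rho m}\right].
\label{SLOPE}
\ee
Song and Shao \cite{SongShao} write the total antibaryon to baryon ratio as the total antiquark to quark ratio raised to the power $1+M/3B=1/p_0$. At small asymmetry our exponent is $E/p_0$, which returns theirs at zero range.

\vs
The flavor blind case also gives a statement about strangeness that needs neither a plateau nor a high-energy limit. Let $S$ be the net strangeness density of the hadrons.

\result{5}
{\em Let the produced pairs have fixed composition and the stopped quarks that of the nucleus, so that $\bar n_i=x_i\bar n(y)$ and $n_i=\bar n_i+\tau_i\delta(y)$ with $\tau=(A+Z,\,2A-Z,\,0)/3A$. Let $\bar n$ and $\delta>0$ be any admissible profiles independent of $Z$. For flavor blind coalescence, at every rapidity with $N_B\neq0$,}
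\be
\frac{S}{N_B}=-\frac{3f_s}{1+f_s}\left(1-\frac1R\right).
\label{SUMRULE}
\ee

In this case (\ref{CONS}) shows that $n_i/z_i$ and $\bar n_i/\bar z_i$ do not depend on $i$. The sums $\sum_iz_i$ and $\sum_i\bar z_i$ solve the one-flavor model with densities $n=\bar n+\delta$ and $\bar n$. Result 1 applies to that model as well, so these sums do not depend on $Z$. In any cluster an antiquark has flavor $i$ with probability $x_i$, and a quark at $y$ with probability $x_i+(\tau_i-x_i)\,\delta(y)/n(y)$. Let $V$ be the density of hadrons, each weighted by the sum of $\delta/n$ over its quarks. The net number of quarks $i$ in hadrons is then $3x_iN_B+(\tau_i-x_i)V$. It follows that $\Delta Q=V\Delta Z/3A$, $R=3N_B/V$ and $S=-x_s(3N_B-V)$, which is (\ref{SUMRULE}).

\vs
Ross and Lin \cite{RossLin} showed how an $s$--$\bar s$ asymmetry of the partons affects $R$. In (\ref{SUMRULE}) there is no such asymmetry initially, and hadronization creates it. Their simulated isobar ratio is below one, but it depends on parton distributions that need not have the nuclear composition assumed here.

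\begin{table}
\begin{center}
\begin{tabular}{lllllll}
\hline
$\sigma$ & $\kappa$ & $E$ & $R$ & $\nu$ & $\beta_B/\beta_M$ & $S/N_B$\\ \hline\hline
0 (closed window) & $\infty$ & 1 & 1 & 4.67 & 1 & 0\\
0.5 & 2.71 & 1.05 & 1.04 & 4.84 & 1.004 & $-0.02$\\
1.0 & 1.35 & 1.26 & 1.19 & 5.50 & 1.017 & $-0.08$\\
1.5 & 0.90 & 1.91 & 1.69 & 7.62 & 1.039 & $-0.20$\\ \hline
\end{tabular}
\end{center}
\caption{\label{TAB}High-energy values for primary hadrons at mid-rapidity, from equations (\ref{KAPPA}) and (\ref{BLIND})--(\ref{SUMRULE}). We use $M/B=12$, $\alpha=0.64$ and, for illustration, $f_s=0.2$.}
\end{table}

\vs
As an example take a Gaussian kernel, cut off far in its tail, with r.m.s.\ pair separation $\sigma$. Then $\ln m$, $\ln\beta_B$ and $\ln\beta_M$ are $\alpha^2\sigma^2$ times $1/2$, $1/6$ and $1/8$, and $\kappa=\sqrt{2\ln(1/\rho)}/\sigma$. Table \ref{TAB} lists the outcome. At $\sigma=1$ the counting rule (\ref{BIALAS}) is modified by less than 2\%, while the baryon stopping exceeds the quark stopping by 26\%. Agreement of the data with that rule is therefore no evidence for a closed window.

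\vs
We have not derived or fitted $\sigma$. For the values $T=170$ MeV and $m_u=300$ MeV of \cite{BLZ}, a thermal estimate is $\sigma\approx\sqrt{2T/m_u}\approx1.06$, which gives $R\approx1.23$. We regard this as generous, because locality in space should shorten the effective range in an expanding fluid. The central value in (\ref{RSTAR}) would need $\sigma\approx1.57$. By (\ref{SUMRULE}) it would also need $S/N_B\approx-0.23$, for any kernel. This comparison is only an estimate, since it omits decays and neutron skins, and the values of $\sigma$ refer to the high-energy limit on a flat plateau.

\vs
In conclusion, the closed window of ALCOR is the zero-range limit of a model whose high-energy ratios can be calculated exactly. For an exponential stopping profile with $\alpha<\kappa$, coalescence raises both the mid-rapidity baryon number and the baryon to charge ratio, for all coefficients that satisfy our three assumptions. For a thermal range the effect is at most about a quarter of the excess seen by STAR, and its size can be tested through net strangeness. Even when no quark is stopped in the central region, complete transparency is not reached at any finite energy. We have proved this last statement only for weakly asymmetric fragmentation regions, and its extension to baryon rich ones remains open.

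\end{document}
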